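\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\hs}{\hat s}

\begin{document}

\begin{center}
{\LARGE\bf Non-zero Quark Modes in the Instanton Field\\[2mm]
and Structure Functions at Large {\boldmath $Q^2$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The amplitude for a virtual photon to create a quark pair in the non-zero modes
of an instanton is calculated. For any quark mass it is a conserved current times
one scalar amplitude, which is found in closed form for light quarks. We derive
its contribution to the structure functions $F_2^v$, $F_L^v$ and $g_1^v$ of a
valence quark, with both colour singlet and colour octet exchange. It is shown
that the strong rise with $Q^2$ reported earlier for this mechanism is absent. The
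singlet part scales. The octet part gives a logarithm in $F_2^v$, a negative
logarithm in $g_1^v$ and a constant $F_L^v$, all with elementary coefficients.
These are reproduced by a separate calculation of the gauge invariant
instanton-induced gluon distribution. This distribution is fully polarized, and
six times smaller than the unpolarized one obtained from the chromomagnetic
vertex. The consequences for charm production at large $Q^2$ and $x$ are
discussed.
\end{abstract}

\section{Introduction}

In 1997 the HERA experiments reported more events at large $Q^2$ and $x$ than
expected \cite{HERA}. The excess faded with further data, but one of the QCD
mechanisms proposed for it raises a question that does not depend on those data.
Kochelev and De Roeck \cite{KD} considered the process
\be
\gamma^*(q)+u(p)\to s(k_1)+\bar s(k_2)+u(k_3),
\label{proc}
\ee
in which a valence quark $u$ passes through the zero mode of an instanton
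\cite{inst}, while a sea pair of any other flavour $s$ is created in non-zero
modes. They estimated the colour singlet exchange and found contributions to
$F_2^v$ and $F_L^v$ that rise strongly with $Q^2$. For charm the effect was as
large as perturbative evolution. They also argued that octet exchange is
suppressed by $1/N_c$ and that $g_1$ is unaffected. If so, every DGLAP analysis
of high $Q^2$ data would miss a large term.

The zero mode sector is better understood. Balitsky and Braun \cite{BB}
calculated instanton corrections to the coefficient functions. Moch, Ringwald and
Schrempp \cite{MRS} obtained in closed form the photon vertex with one zero mode
and one non-zero mode. They verified current conservation and found a scaling
contribution which obeys the Callan--Gross relation. Their work is the closest to
ours, and we use their amputation procedure.

The vertex with two non-zero modes is harder. It needs both chiral components of
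the Green function, and also the product of its $1/m$ and $O(m)$ terms
\cite{AG}. The second component was amputated in studies of form factors and
quasi-distributions \cite{SZ,LZ}, where it was found to be infrared sensitive in
one of two reduction schemes \cite{LZ} (see \cite{rev} for recent reviews). We
are not aware of a conserved closed form of the pair creation amplitude, or of a
calculation of its structure functions.

A related quantity is the gluon distribution which an instanton induces in a
quark. It has been calculated from the one-gluon chromomagnetic vertex
\cite{Dia,KLZZ}, with the result that these gluons are unpolarized. An earlier
estimate had given negative polarization \cite{K97}, but its kinematics was
rejected in \cite{KLZZ}. Since the instanton field is of order $1/g_s$, the
commutator and the Wilson line in the gluon operator are as important as the
one-gluon term.

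Our aim is to replace the estimate of \cite{KD} by a complete calculation in the
same model: one instanton in the amplitude, leading semiclassical order, and the
final state (\ref{proc}). In section 2 we obtain the amplitude and the structure
functions, Eqs.~(\ref{master}), (\ref{Sigma}) and (\ref{F}). In section 3 we
derive their large $Q^2$ behaviour with bounds on all remainders,
Eqs.~(\ref{res})--(\ref{thr}). In section 4 we calculate the gauge invariant
gluon distribution, Eq.~(\ref{glue}), and apply it to charm. The closed form of
the amplitude holds at leading order in $m\rho$, where $\rho$ is the instanton
size. For charm we use instead the standard heavy quark factorization. The region
$m\rho\sim1$ is not solved here.

\section{Non-zero mode contribution to the quark structure functions}

Let $m$ and $e_q$ be the mass and charge of the sea quark. The valence quark is
massless on its external legs. The instanton size is integrated with the positive
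measure
\be
d\nu(\rho)=\frac{d(\rho)\,d\rho}{m_u\rho^5},\qquad
\int d\nu\,(\rho^4+\rho^{-2})<\infty ,
\label{nu}
\ee
where the density $d(\rho)$ contains the quark determinants. Nothing else is
assumed about $\nu$. In the gas model of \cite{KD},
$d\nu\propto\rho^{b-3}d\rho$ with $b\approx8$ and $\rho<\rho_{cut}$, so that
(\ref{nu}) holds.

As in \cite{KD,MRS}, Green functions are amputated in Euclidean space and then
continued to physical momenta. We keep the Euclidean sign of scalar products
throughout. With $K=p-k_3=k_1+k_2-q$ we define
\begin{gather}
Q^2=q^2,\quad T=K^2,\quad T_i=(q-k_i)^2,\quad \hs=-(k_1+k_2)^2,\nonumber\\
W=-2p\cdot q=Q^2/x,\quad t_i=-2p\cdot k_i,\quad s_{i3}=-2k_i\cdot k_3
\qquad(i=1,2).
\end{gather}
A vector $a$ also denotes the matrix $a_\mu\sigma_\mu$, and
$\bar a=a_\mu\bar\sigma_\mu$, with $a\bar b+b\bar a=2a\cdot b$. For null vectors
$k=|k\rangle[k|$, $\bar k=|k]\langle k|$ and
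$|\langle ij\rangle|^2=|[ij]|^2=|2k_i\cdot k_j|$. In the singular gauge, at the
point $r$,
\be
D_\mu=\partial_\mu+\frac{\rho^2(r\bar\sigma_\mu-r_\mu)}{r^2(r^2+\rho^2)},\qquad
[D_\mu,D_\nu]=\frac{\rho^2\,r(\bar\sigma_\mu\sigma_\nu-\bar\sigma_\nu\sigma_\mu)\bar r}
{r^2(r^2+\rho^2)^2}.
\label{field}
\ee
These matrices act on two of the $N=N_c$ colours. The orientation $U$ is restored
below.

We do not split the quark Green function into modes. Since the field is
self-dual, $\hat D^2P_+=D^2P_+$ for one of the chiral projectors $P_\pm$, where
$\hat D=\gamma\cdot D$. The massive Green function can then be expressed through
the scalar one \cite{BCCL,BL}. We write this relation as
\be
\frac1{\hat D+m}=\frac1m\left[(m-\hat D)P_+\frac1{m^2-D^2}(m-\hat D)+P_-\right],
\ee
which is checked by applying $\hat D+m$. The last term has no pole on the mass
shell. Let $\bar\phi_1(r)$ and $\phi_2(r)$ be the scalar Green function amputated
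on the legs $k_1$ and $k_2$. The outgoing quark waves are then
\be
\bar\psi_1=\frac1m\,\bar u_1\bar\phi_1P_+(m+\overleftarrow{\hat D}),\qquad
\psi_2=\frac1m\,(m-\hat D)P_+\phi_2v_2 .
\ee
Only an even number of $\gamma$ matrices survives between the projectors. For a
photon of polarization $\epsilon$ this gives
\be
\bar\psi_1\hat\epsilon\,\psi_2=-\frac1m\,\bar u_1P_+\left\{
\epsilon\cdot(\bar\phi_1\overleftrightarrow{D}\phi_2)
+\tfrac12[\hat\epsilon,\gamma_\nu]\,\partial_\nu(\bar\phi_1\phi_2)\right\}P_+v_2 .
\label{gordon}
\ee

Go to the rest frame of the pair. Let $l_1,l_2$ be null vectors along the two
quark directions, with $l_1+l_2=k_1+k_2$. For helicity states the two-component
spinors $\bar u_1P_+$ and $P_+v_2$ are proportional to the spinor of $l_1$ or of
$l_2$. Their norms are $\sqrt m\,e^{\pm Y/2}$, where $Y$ is the quark rapidity.
If the spin of the pair along its axis is zero, the two boost factors multiply.
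One such amplitude is of order $1/m$ and is the zero mode amplitude of
\cite{MRS}; the other is of order $m$.

If the spin is $\pm1$, the boost factors cancel. These two amplitudes are of
order $m^0$ and conserve chirality for $m\to0$. They constitute the non-zero mode
contribution studied in \cite{KD}, and do not interfere with the others. For them
$P_+v_2\,\bar u_1P_+=m|l_i\rangle\langle l_i|/\sqrt{\hs}$ up to a phase, with
$i=1$ or $2$. Since $\langle l_il_i\rangle=0$, the first term of (\ref{gordon})
drops out. Up to a phase we are left with
\be
\int d^4r\,e^{-iq\cdot r}\,\bar\psi_1\hat\epsilon\,\psi_2
=\frac{\langle l_i|\epsilon\bar q|l_i\rangle}{\sqrt{\hs}}\,\Phi,\qquad
\Phi=\int d^4r\,e^{-iq\cdot r}\,\bar\phi_1\phi_2 .
\label{master}
\ee
This holds for any $m$ and vanishes for $\epsilon=q$, so the current is
conserved. Similar reductions to scalar waves are known from supersymmetric Ward
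identities \cite{SW}; see \cite{twist} for amplitudes of gluons on self-dual
backgrounds.

We now calculate $\Phi$ at $m=0$, where $l_i=k_i$. With $\Pi=1+\rho^2/r^2$, the
scalar Green function is \cite{BCCL}
\[
\Delta(r,r')=\frac{1+\rho^2r\bar r'/(r^2r'^2)}{4\pi^2(r-r')^2\sqrt{\Pi\,\Pi'}} .
\]
Its pole at $k^2=0$ comes from large $r'$, where $\Pi'\to1$. A Feynman parameter
for $1/(r'^2(r-r')^2)$ gives the functions already met in \cite{MRS},
\be
\bar\phi_1=\frac1{\sqrt\Pi}\Big[e_1+\frac{i\rho^2}{2r^2}\,k_1\bar r\,E_1\Big],\qquad
\phi_2=\frac1{\sqrt\Pi}\Big[e_2+\frac{i\rho^2}{2r^2}\,r\bar k_2\,E_2\Big],
\ee
where $e_i=e^{ik_i\cdot r}$ and $E_i=\int_0^1d\alpha\,e^{i\alpha k_i\cdot r}$.
Their product is
\be
\bar\phi_1\phi_2=e_1e_2+\frac{\rho^2}{r^2+\rho^2}\Big[-e_1e_2
+\frac i2\big(r\bar k_2\,e_1E_2+k_1\bar r\,E_1e_2\big)
-\frac{\rho^2}4k_1\bar k_2\,E_1E_2\Big].
\label{prod}
\ee
The first term is disconnected. For the others we use
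\[
\int d^4r\,\frac{e^{-i\ell\cdot r}\,\{1,\,r_\mu\}}{r^2+\rho^2}
=4\pi^2\{h(\ell^2),\,2i\ell_\mu h'(\ell^2)\},\qquad
h(u)=\frac{\rho K_1(\rho\sqrt u)}{\sqrt u},
\]
and the Bessel identity $(uh)''=\rho^2h/4$. The momenta which occur are
$\ell=\alpha k_1+\beta k_2-K$ with $0\le\alpha,\beta\le1$, for which
\be
\ell^2=u(\alpha,\beta)=T+\alpha(T_2-T)+\beta(T_1-T)-\alpha\beta\hs .
\label{u}
\ee
This is the bilinear interpolation of the corner values $T,T_2,T_1,Q^2$. These
are positive in the physical region (see (\ref{ineq})), so the continuation meets
no singularity.

The amputated valence zero modes supply the colour matrix
$4\pi^2\rho^2\,U|k_3\rangle\langle p|U^\dagger$ \cite{MRS}. All dependence on the
size distribution is therefore contained in one function,
\be
G(u)=16\pi^4\int d\nu\,\rho^5\sqrt u\,K_1(\rho\sqrt u),\qquad B(u)=G(u)/u .
\ee
Write $B[a,b]=(B(a)-B(b))/(a-b)$, and similarly for other functions. Transforming
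(\ref{prod}) term by term, we obtain for $\Sigma=\int d\nu\,4\pi^2\rho^2\Phi$
\begin{gather}
\Sigma=-B(T)+K\bar k_2\,B[T,T_1]+k_1\bar K\,B[T,T_2]-k_1\bar k_2\,C,
\label{Sigma}\\
C=\int_0^1\!d\alpha\int_0^1\!d\beta\,G''(u(\alpha,\beta))
=\frac1{\hs}\Big(\int_T^{T_1}+\int_{Q^2}^{T_2}\Big)du\,G'[u,u_0],\nonumber
\end{gather}
where $u_0=(T_1T_2-TQ^2)/\hs$. The second form of $C$ follows from
$\partial_\alpha\partial_\beta\Psi(u)=-\hs\,G''(u)$ for $\Psi'(u)=G'[u,u_0]$.

The orientation integral is
\[
\int dU\,UXU^\dagger\otimes UYU^\dagger=\frac{\tr X\tr Y}{N^2}\,1\otimes1
+\frac{2}{N^2-1}\Big(\tr XY-\frac{\tr X\tr Y}{N}\Big)t^a\otimes t^a .
\]
It requires two projections of (\ref{Sigma}), $A_0=\tr\Sigma$ and
$A_1=\langle p|\Sigma|3\rangle/\langle p3\rangle$. Using $K=p-k_3$ and
$T_1=T+t_2-s_{23}$, $T_2=T+t_1-s_{13}$, we find
\begin{align}
A_0&=-B(T_1)-B(T_2)+\hs\,C,\nonumber\\
A_1&=-B(T_1)+t_2B[T,T_1]-t_1B[T,T_2]-\omega C,\qquad
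\omega=\frac{\langle p1\rangle[12]\langle23\rangle}{\langle p3\rangle}.
\label{A}
\end{align}
Here $|\langle p3\rangle|^2=T$ and $T|\omega|^2=\hs\,t_1s_{23}$. After summing
over final colours and averaging over the initial one, the squared amplitude is
$e_q^2{\cal M}\,|\langle i|\epsilon\bar q|i\rangle|^2/\hs$, with
\be
{\cal M}=T\left[\frac{A_0^2}{N^3}+\frac{|A_1-A_0/N|^2}{N(N^2-1)}\right].
\label{M}
\ee
The two terms are the singlet and the octet exchange. They are of the same order
in $1/N$. The instanton acts on one valence helicity and the anti-instanton on
the other, so the spin average brings no further factor.

To form the structure functions let $n=q+xp$, which is null, and write
$k_j=a_jp+b_jn+k_{j\perp}$. Then $\sum_{j=1}^3a_j=1-x$, $\sum_{j=1}^3b_j=1$,
$t_i=Wb_i$ and $T=Wb_3$. The three photon polarizations, modulo $q$, give
\[
|\langle i|\epsilon\bar q|i\rangle|^2=2W^2x^2b_i^2,\quad 2W^2a_i^2,\quad 4xW^2a_ib_i
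\qquad\mbox{for}\qquad
\epsilon=\frac{|p\rangle[n|}{\sqrt{W/2}},\quad\frac{|n\rangle[p|}{\sqrt{W/2}},\quad
\frac{2x}{Q}\,p .
\]
The first has $\langle n|\epsilon|p]\neq0$. It is absorbed by collinear quarks
with the helicity of the outgoing valence quark, which is opposite to the
incoming one. It therefore counts negatively in $g_1$.

Put $z=1-a_3$. The phase space element is $dz\,dT/(128\pi^3)$ times the angular
average $\langle\dots\rangle$ in the rest frame of the pair. Each transverse
polarization enters $F_T^v=F_2^v-F_L^v$ with the factor $x/4\pi$, and the
longitudinal one enters $F_L^v$ with $2x/4\pi$. The final result is
\be
\{F_T^v,\;F_L^v,\;2xg_1^v\}=\frac{xe_q^2}{256\pi^4}\int dz\,dT\,\frac{W^2}{\hs}\,
\big\langle{\cal M}\,\{w_T,\;w_L,\;w_g\}\big\rangle ,
\label{F}
\ee
\[
w_T=\sum_{i=1,2}(a_i^2+x^2b_i^2),\qquad w_L=4x\sum_{i=1,2}a_ib_i,\qquad
w_g=\sum_{i=1,2}(a_i^2-x^2b_i^2).
\]
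The integral runs over $z\le1$, $T\ge0$ and $\hs=(z-x)W-(1-x)T\ge s_0$, where
$s_0$ is a cut on the pair mass.

The amplitude of \cite{KD} has instead the form $\bar s\gamma_\mu s$ times a
scalar function. It is not conserved, because $\bar s\hat qs=-\bar s\hat Ks\neq0$.
Its scalar function contains a term that depends on $T$ alone, and such a term
gives $F_2^v\propto Q^2$. In (\ref{A}) the corresponding term $-B(T)$ has
cancelled.

\section{Behaviour of the structure functions at large $Q^2$}

We fix $0<x<1$ and a unit of length, for example $\rho_{cut}=1$. Below $c$
denotes constants which depend only on $x$ and $\nu$.

From $\xi K_1(\xi)=\int_0^\infty dt\,e^{-t-\xi^2/4t}$, the function $G(u)$ is a
positive superposition of exponentials $e^{-\tau u}$. Hence $(-1)^jG^{(j)}$ is
positive and decreasing. Also $\xi K_1(\xi)\le\min(1,c\xi^{-6})$. With (\ref{nu})
these two facts give
\be
u^j|G^{(j)}(u)|\le c\,G(u/2)\quad(j\le3),\qquad G(u)\le c\,(1+u)^{-3}.
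\label{Gb}
\ee

The identity $T_1=Wa_1+x(t_2+T)$ and its partner with $1\leftrightarrow2$ imply
\be
xT\le T_i\le W,\qquad t_2,\,s_{23}\le\frac{T_1}x,\qquad t_1\le\frac{T_2}x,\qquad
w_L\le\frac{8T_1T_2}{W^2},
\label{ineq}
\ee
and
\[
\Lambda\equiv T_1+T_2=\hs+Q^2+T=zW+xT .
\]
In the rest frame of the pair $T_{1,2}=(\Lambda\mp\sqrt\lambda\cos\theta)/2$,
where $\theta$ is the angle to the photon and
$\lambda=\Lambda^2-4Q^2T\ge\hs^2$. We shall use the abbreviations
\[
\frac1{T_*}=\frac1{T_1}+\frac1{T_2},\qquad \eta=\sqrt{T/T_*}\le c,\qquad
\chi=\min(1,1/T_*),\qquad f=(1+T)^{-2}.
\]

Consider first $C$. Let $v=T+\alpha T_2+\beta T_1$. By (\ref{ineq}) the
inequality $u\ge xv/3$ holds at the four corners of the unit square, and by
bilinearity it holds everywhere. Since $G''$ decreases, extending the integral to
the quadrant gives
\[
0\le T_1T_2C\le 9x^{-2}G(xT/3).
\]
Next, $G(T)$ is $T_1T_2$ times the integral of $G''(v)$ over the quadrant. Inside
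the square $0\le v-u=(\alpha+\beta)T+\alpha\beta\hs\le2v^2/T_*$, and outside it
$v/T_*\ge1$. Therefore
\[
|T_1T_2C-G(T)|\le\frac c{T_*}\int_T^\infty dv\,\big[v^3|G'''(xv/3)|+v^2G''(v)\big].
\]
Combining the two estimates with (\ref{Gb}), we have
\be
|T_1T_2C-G(T)|\le c\,\chi f,\qquad |A_0|\le c\,f/T_* .
\label{Cb}
\ee

In $A_1$ we substitute $B[T,T_i]=(G[T,T_i]-B(T))/T_i$. This produces the term
$B(T)(t_1T_1-t_2T_2)/(T_1T_2)$, whose pole at $T=0$ cancels as follows. Taking
the real part of $-T\omega=\tr(k_1\bar k_2k_3\bar p)$ gives
$T(\omega+\omega^*)=t_2s_{13}-t_1s_{23}-T\hs$, and hence
$t_1T_1-t_2T_2=T(\omega+\omega^*+\hs+t_1-t_2)$. We arrive at the exact
decomposition
\begin{gather}
A_1=\frac{\omega^*G(T)}{T_1T_2}+\omega\Big[\frac{G(T)}{T_1T_2}-C\Big]+R,
\label{dec}\\
R=G(T)\frac{\hs+t_1-t_2}{T_1T_2}-\frac{G(T_1)}{T_1}
+\frac{t_2}{T_1}G[T,T_1]-\frac{t_1}{T_2}G[T,T_2].\nonumber
\end{gather}
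For $T_i\ge2T$ we have $|G[T,T_i]|\le2G(T)/T_i$. For $xT\le T_i\le2T$ we have
$|G[T,T_i]|\le|G'(xT)|\le cf/T_i$. Thus $|R|\le cf/T_*$. Moreover
$T|\omega|^2\le\hs\,T_1T_2/x^2$ by (\ref{ineq}). It follows that in the whole
phase space
\be
{\cal M}\le c\,f^2\Big[\frac{\hs}{T_1T_2}+\frac T{T_*^2}\Big],
\label{Mb}
\ee
and that the singlet part is bounded by the second term alone.

To evaluate the first term of (\ref{dec}) we use
\[
s_{i3}=(1-z)t_i+a_iT-2k_{i\perp}\cdot k_{3\perp},\qquad
k_{i\perp}^2=a_it_i,\qquad k_{3\perp}^2=(1-z)T .
\]
These give $zt_1=T_2+O(\sqrt{TT_2})$ and $zt_2=T_1+O(\sqrt{TT_1})$, so that
$t_1s_{23}/(T_1T_2)=(1-z)/z^2+O(\eta)$. Since $\hs/(T_1T_2)\le1/T_*$,
Eqs.~(\ref{M}), (\ref{Cb}) and (\ref{dec}) yield, again uniformly,
\be
{\cal M}=\frac{G(T)^2}{N(N^2-1)}\,\frac{1-z}{z^2}\,\frac{\hs}{T_1T_2}
+O\Big(f^2\,\frac{\chi+\eta}{T_*}\Big).
\label{Mas}
\ee
The leading term is pure octet exchange.

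We now integrate. Take first $s_0=\delta Q^2$ with fixed $\delta>0$, and put
$y=x/z$ and $y_0=1/(1+\delta)>x$. The remainders may depend on $\delta$. The
angular average is $\int dT_1/\sqrt\lambda$ together with an azimuthal average,
and the factor $W^2/(\hs\sqrt\lambda)$ is bounded. From
$T_*\ge\min(T_1,T_2)/2\ge xT/2$ we get
\[
\int dT_1\frac{\chi+\eta}{T_*}\le c\,(1+|\ln T|),\qquad
\int dT_1\frac{\chi+\eta}{T_*}\,w_L\le c\Big(\frac{\ln W}W+\sqrt{\frac TW}\Big).
\]
The remainder in (\ref{Mas}) therefore contributes $O(1)$ to $F_T^v$ and $g_1^v$,
and $O(1/Q)$ to $F_L^v$.

In the leading term put $\zeta=T_1/\Lambda$. Then
\[
\frac{W^2\,dT_1}{\sqrt\lambda\,T_1T_2}=\frac{d\zeta}{z^2\zeta(1-\zeta)}\,
\big(1+O(T/W)\big).
\]
The range is $\zeta_0\le\zeta\le1-\zeta_0$, with
$\zeta_0(1-\zeta_0)=Q^2T/\Lambda^2$. Up to $O(\sqrt{T/W})$ we have $b_2=\zeta$,
$b_1=1-\zeta$, $a_1=(z-x)\zeta$ and $a_2=(z-x)(1-\zeta)$, so that
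\[
\{w_T,\,w_g\}=2z^2[\zeta^2+(1-\zeta)^2]\,\{P(y),\,-\Delta P(y)\},\qquad
w_L=8z^2y(1-y)\,\zeta(1-\zeta).
\]
Here $P=\frac12[y^2+(1-y)^2]$ and $\Delta P=y-\frac12$. These errors, and the
shift of the lower limit of $z$ by $O(T/W)$, contribute $O(Q^{-1}\ln Q)$. The
$\zeta$ integral of $[\zeta^2+(1-\zeta)^2]/[\zeta(1-\zeta)]$ equals
$2\ln(Q^2/T)+O(1)$. In terms of the dimensionless constant
\be
\kappa=\frac1{64\pi^4N(N^2-1)}\int_0^\infty dT\,G(T)^2
\label{kappa}
\ee
we obtain
\begin{align}
F_2^v&=e_q^2\kappa\ln Q^2\int_x^{y_0}dy\Big(1-\frac xy\Big)P(y)+O(1),\nonumber\\
2xg_1^v&=-e_q^2\kappa\ln Q^2\int_x^{y_0}dy\Big(1-\frac xy\Big)\Delta P(y)+O(1),
\label{res}\\
F_L^v&=e_q^2\kappa\int_x^{y_0}dy\Big(1-\frac xy\Big)2y(1-y)+O(Q^{-1}\ln Q).\nonumber
\end{align}
For $\delta\to0$ the three integrals tend to
\be
I_2(x)=\frac13-\frac{x^2}2+\frac{x^3}6+\frac x2\ln x,\qquad
I_g(x)=\frac x2(x-1-\ln x),\qquad I_L(x)=\frac{(1-x)^3}3 .
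\label{I}
\ee

The singlet part, which is the quantity estimated in \cite{KD}, has a finite
limit. Its integrand is symmetric under $1\leftrightarrow2$. For $T_1\le T_2$ it
is dominated by $cf^2T/T_1^2$, which is integrable over $T_1\ge xT$. We may
therefore let $W\to\infty$ at fixed $z,T,T_1$. In this limit
$\hs/\Lambda\to1-y$, $w_T\to2z^2P(y)$ and $w_L\to0$, and the $\alpha$ integral in
$C$ is elementary. The scaling function is
\begin{align}
\lim_{Q^2\to\infty}F_2^{v,\rm singlet}
={}&\frac{e_q^2x^2}{64\pi^4N^3}\int_x^{y_0}\frac{P(y)\,dy}{y^2(1-y)}
\int_0^\infty T\,dT\int_{yT}^\infty dT_1\nonumber\\
&\times\left[\frac{G(T_1)}{T_1}+(1-y)\int_0^1d\beta\,
\frac{G'((1-\beta)T+\beta T_1)}{1-\beta+\beta y}\right]^2 .
\label{sing}
\end{align}
The factor $1/(1-y)$ shows why we introduced the cut. For
$\hs\lesssim(m\rho)^2Q^2$ the spectator sea quark has $k_\perp\lesssim m$, and
its mass should not be neglected.

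No power of $Q^2$ is hidden below the cut, even if (\ref{F}) is used down to a
fixed threshold such as the value $s_0=4m^2$ of \cite{KD}. Elementary integration
over $\cos\theta$ gives
\[
\Big\langle\frac1{T_i^2}\Big\rangle=\frac1{Q^2T},\qquad
\Big\langle\frac1{T_1T_2}\Big\rangle\le\frac c{W^2}\Big(1+\ln\frac WT\Big).
\]
We insert these in (\ref{Mb}) and use $dz=d\hs/W$. Each of the two terms then
contributes $O(\ln Q^2)$ to $F_2^v$. For $F_L^v$ we use also the last inequality
of (\ref{ineq}). The second term of (\ref{Mb}) gives $O(Q^{-2}\ln^2Q)$, and the
first gives at most $c\delta$ from the region $\hs\le\delta Q^2$. Letting
$Q^2\to\infty$ and then $\delta\to0$, we find for any fixed $s_0>0$
\be
F_2^v=O(\ln Q^2),\qquad F_L^v\to\frac{e_q^2\kappa}3(1-x)^3,\qquad
F_L^{v,\rm singlet}=O\Big(\frac{\ln^2Q}{Q^2}\Big).
\label{thr}
\ee

Thus there is no anomalous growth for unitarity corrections to remove. The
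singlet exchange obeys the Callan--Gross relation, and the octet exchange
dominates. The contribution to $g_1^v$ does not vanish. The asymmetry of the
logarithmic terms, $-I_g/I_2$, is $-0.86$ at $x=0.5$ and tends to $-1$ as
$x\to1$.

\section{Gluon distribution induced by the instanton and heavy quark production}

The kernels in (\ref{res}) are those of photon--gluon fusion. We now calculate
the gluon distribution from its operator definition \cite{CS}, without using
$\Sigma$. For the final state with one quark $k_3$ the definition reads
\be
z\,g(z)=\frac4{W^2}\int_0^\infty\frac{dT}{16\pi^2}\sum_{e,a}
\big|\langle k_3|(V^{-1}F_{ne}V)^a|p\rangle\big|^2 ,
\label{gdef}
\ee
summed over final colours and averaged over the initial one. Here $e$ runs over
two polarizations transverse to $p$ and $n$, $-ig_sF_{ne}=[n\cdot D,e\cdot D]$,
and $V$ is the Wilson line to infinity along $n$.

The matrix ${\cal P}=r\bar n/(2n\cdot r)$ is a projector, and it is constant
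along $n$. From (\ref{field}),
$n\cdot D=n\cdot\partial-({\cal P}-\frac12)\,(n\cdot\partial\ln\Pi)$, and so
\be
V=\Pi^{{\cal P}-1/2}.
\ee
The field strength is proportional to $X=r\bar ne\bar r=-r\bar en\bar r$, which
satisfies ${\cal P}X=X$ and $X{\cal P}=0$. Hence $V^{-1}XV=X/\Pi$, and the Wilson
line removes the gauge singularity:
\be
V^{-1}[n\cdot D,e\cdot D]V=\frac{2\rho^2\,r\bar ne\bar r}{(r^2+\rho^2)^3}.
\label{FW}
\ee
Since $\sigma_\mu\bar ne\bar\sigma_\mu=0$ for $n\cdot e=0$, we may replace
$r_\mu r_\nu(r^2+\rho^2)^{-3}$ by
$\frac18\partial_\mu\partial_\nu(r^2+\rho^2)^{-1}$. The Fourier transform of
(\ref{FW}) is then $-\pi^2\rho^2h(T)\,K\bar ne\bar K$, which is traceless. We
attach the valence zero modes and integrate over $\rho$ and $U$ as in section 2.
Up to a phase,
\be
g_s\langle k_3|(V^{-1}F_{ne}V)^a|p\rangle=\frac{t^a}{2(N^2-1)}\,B(T)\,
\langle p3\rangle^2\,[3n]\,\langle n|e|p] .
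\ee

Only the polarization $e\propto|p\rangle[n|$ contributes, with
$|\langle n|e|p]|^2=2W$. This is the gluon with the same sign of helicity as the
outgoing quark, opposite to the incoming one. Using $|[3n]|^2=(1-z)W$ and
$t^at^a=(N^2-1)/2N$ in (\ref{gdef}), we find
\be
g(z)=-\Delta g(z)=\frac{\pi\kappa}{\alpha_s}\,\frac{1-z}z ,
\label{glue}
\ee
with the same $\kappa$ as in (\ref{kappa}).

One step of DGLAP evolution turns (\ref{glue}) into
\[
F_2=e_q^2\,\frac{\alpha_s}\pi\,x\ln Q^2\int\frac{dz}z\,g(z)P(x/z),
\]
and similarly for $g_1$ and $F_L$. This reproduces all three lines of
(\ref{res}), including sign and normalization. The agreement is a test of
(\ref{Sigma}), because the non-linear term $C$ is needed to cancel the second
gluon helicity in (\ref{dec}). It also shows that the logarithm in (\ref{res})
is already contained in a standard analysis with a fitted gluon distribution.

For instantons of a single size, let $M=(4\pi^2/N)\int d\nu\,\rho^2$ be the
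induced quark mass. From $\int_0^\infty\xi^3K_1^2(\xi)\,d\xi=2/3$ we get for
$N=3$
\be
\kappa=\frac{(M\rho)^2}8,\qquad g(z)=\frac{|\mu_a|}6\,\frac{1-z}z,\qquad
|\mu_a|=\frac{3\pi(M\rho)^2}{4\alpha_s},
\label{single}
\ee
where $\mu_a$ is the anomalous chromomagnetic moment. For the same final state
the one-gluon vertex gives $g=|\mu_a|(1-z)/z$ and $\Delta g=0$ \cite{KLZZ}, in
agreement with \cite{Dia}. A factor 2 of the difference is the second gluon
helicity, which the full self-dual field does not contain. A factor 3 comes from
the form factor: the singular gauge expression $F_g=4/\xi^2-2K_2(\xi)$, with
$\int\xi F_g^2\,d\xi=2$, is replaced by $\xi K_1(\xi)$. The polarization first
proposed in \cite{K97} is thus recovered, with a different $z$ dependence and
normalization.

For charm $m_c\rho_{cut}=2.4$, and massless Green functions are not justified.
Here we take as input the heavy quark factorization theorem \cite{HQ}. It states
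that, at lowest order in $\alpha_s$ and up to inverse powers of the heavy mass
(here of $m\rho$), the heavy quark structure functions are
\[
F_k=e_q^2\,\frac{\alpha_s}\pi\,x\int\frac{dz}z\,g(z)\,C_k(x/z),\qquad k=2,L,
\]
where
\begin{align*}
C_2(y)&=\big[P(y)+2\varepsilon y(1-3y)-4\varepsilon^2y^2\big]L
+\beta_q\big[4y(1-y)-\tfrac12-2\varepsilon y(1-y)\big],\\
C_L(y)&=2\beta_q\,y(1-y)-4\varepsilon y^2L ,
\end{align*}
with $\varepsilon=m^2/Q^2$, $\beta_q^2=1-4\varepsilon y/(1-y)$ and
$L=\ln[(1+\beta_q)/(1-\beta_q)]$. Inserting (\ref{glue}), the instanton-induced
charm contribution, summed over all helicities of the pair, is
\be
F_k^{v,c}(x,Q^2)=e_c^2\,\kappa\int_x^{1/(1+4\varepsilon)}dy
\Big(1-\frac xy\Big)C_k(y).
\label{charm}
\ee

For $Q^2\gg m^2$ we have $L\to\ln(Q^2/m^2)+\ln[(1-y)/y]$. At $x=0.5$ the second
logarithm is negative, $I_2=0.056$, and the non-logarithmic terms integrate to
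$0.007$. With $m_c=1.5$~GeV and $Q^2=2\cdot10^4$~GeV$^2$ this gives
$F_2^{v,c}\lesssim0.23\,\kappa$.

For a distribution of sizes, the triangle inequality applied to (\ref{kappa})
gives $\kappa\le(2\pi^4/9)(\int d\nu\,\rho^3)^2$ at $N=3$. For comparison we keep
the density of \cite{KD}, with $N_f=2$, $\Lambda_{QCD}=230$~MeV and
$\rho_{cut}=1.6$~GeV$^{-1}$. Then $\alpha_s=0.465$, $b=8.2$ and
\[
d\nu=0.026\,m_c(\rho/\rho_{cut})^b\rho^{-3}d\rho ,
\]
so that $\kappa\lesssim10^{-3}$. The gluon emission term used as a benchmark in
\cite{KD}, $e_u^2x(\alpha_s/2\pi)P_{qq}(x)\ln(Q^2\rho_{cut}^2)$, equals $0.6$ at
this point. Therefore
\be
F_2^{v,c}/F_2^{v,pert}\lesssim4\cdot10^{-4},
\ee
in place of a ratio of order one. Even the liquid model values $M=0.35$~GeV and
$\rho=1.6$~GeV$^{-1}$ in (\ref{single}) give no more than about $1.5\%$. These
numbers are subject to the power corrections in $1/(m_c\rho)$, which we have not
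calculated.

\section{Summary}

The non-zero mode amplitude for pair creation in the instanton field has been
reduced, for any quark mass, to one scalar amplitude. For light quarks this is
known in closed form to all orders in the field, for both colour channels and any
admissible size distribution.

The resulting structure functions do not grow as a power of $Q^2$. The singlet
exchange scales, and its longitudinal part vanishes. The octet exchange gives the
logarithms in $F_2^v$ and $g_1^v$ and the limit
$F_L^v\to e_q^2\kappa(1-x)^3/3$. These terms are photon--gluon fusion on a gluon
distribution which we have calculated with its Wilson line. It is one sixth of
the one-gluon estimate, and is fully polarized against the parent quark. With
heavy quark factorization it gives a charm contribution in the large $Q^2$, $x$
region which is more than three orders of magnitude below the earlier estimate
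for the same instanton density.

Final states with additional gluons or light quarks, and the scalar amplitude
$\Phi$ at $m\rho\sim1$, remain to be studied.

\end{document}
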